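\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\jj}{\vee}
\newcommand{\mm}{\wedge}
\newcommand{\ci}{\subseteq}
\newcommand{\es}{\varnothing}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{\,#1\mid#2\,\}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gf}{\varphi}
\newcommand{\go}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\gq}{\theta}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\jz}{$\set{\jj,0}$}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{tha}{Theorem 1}
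\newtheorem*{thb}{Theorem 2}
\newtheorem*{thc}{Theorem 3}
\newtheorem*{thd}{Theorem 4}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}

\begin{document}

\title[Cubes and $m$-permutable congruences]
{Cubes of semilattices and lattices\\ with $m$-permutable congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lattice, semilattice, distributive, congruence,
$m$-permutable, cube, lifting, amalgamation}
\subjclass{06A12, 06B10}

\begin{abstract}
T\r uma and Wehrung found a three-dimensional cube of finite Boolean
semilattices that has no lifting, with respect to the $\Conc$ functor,
by lattices with almost permutable congruences.

We extend their theorem to all degrees of permutability. For each
$d\geq3$, we construct a $d$-dimensional cube of finite Boolean
semilattices and embeddings such that, in any lifting, none of the
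lattices indexed by the atoms has almost $m$-permutable congruences,
where $m=\binom{d-1}{2}+1$. Thus $m$-permutability is excluded in
dimension about $\sqrt{2m}$, whereas the dimension suggested earlier
was $2^{m-1}+1$. In dimension $m+1$ we find counterexamples inside
every non-distributive variety of lattices, which solves a problem of
T\r uma and Wehrung.

We also prove that no fixed dimension works for all $m$: every
$d$-dimensional cube of finite distributive semilattices has a lifting
by finite lattices with $m_d$-permutable congruences, where $m_d$
depends only on $d$. As $m_3=3$, this determines the exact threshold
for the ordinary cube.
\end{abstract}

\maketitle

\section*{Introduction}

The compact congruences of a lattice $L$ form a distributive
\jz-semilattice, $\Conc L$. Dilworth's Congruence Lattice Problem asked
whether all distributive \jz-semilattices arise in this way.
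F.~Wehrung \cite{CLP} showed that they do not, and
P.~R\r u\v zi\v cka \cite{Ruzi} brought the size of the counterexample
down to the optimal value, $\aleph_2$.

The finite side of this subject concerns \emph{diagrams}. By a
\emph{$d$-cube} we mean a diagram indexed by the powerset of
$d=\set{0,\dots,d-1}$. The following theorem collects the results from
which we start. Its first part comes from \cite{Tuma,GLWe}, and its
second part is due to J.~T\r uma and F.~Wehrung
\cite[Theorem~7.1]{TuWe}.

\begin{tha}\hfill
\begin{enumerate}
\item Every $2$-cube of finite distributive \jz-semilattices has a
lifting, with respect to $\Conc$, by finite lattices with permutable
congruences.
\item Some $3$-cube of finite Boolean semilattices and embeddings has
no lifting in which the three lattices indexed by the atoms all have
almost permutable congruences.
\end{enumerate}
\end{tha}

The second part was extended from lattices to arbitrary algebras in
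\cite{RTWe}, under the same permutability assumption. For
$m$-permutability with $m>2$ there are infinite counterexamples. The
work of M.~Plo\v s\v cica \cite{Plos} yields a lattice of size
$\aleph_2$, in the variety generated by $M_3$, with no
congruence-preserving extension with $m$-permutable congruences.
P.~Gillibert \cite{Gill} lowered this size to $\aleph_1$, using squares
of finite lattices without such extensions. Those squares do not
obstruct \emph{liftings}, by the first part of Theorem~1. A finite
diagram with no lifting by lattices at all is given in \cite{Bowtie},
but its index poset is not a lattice. As for cubes, Wehrung suggested,
at the end of \cite{CLP}, that his methods could produce a cube of
dimension $2^{m-1}+1$ with no lifting by lattices with $m$-permutable
congruences.

Our first result, Theorem~\ref{T:Neg}, shows that dimension
$\lceil\sqrt{2m}\,\rceil+2$ is enough.

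\begin{thb}
Let $d\geq3$ and $m=\binom{d-1}{2}+1$. There is a $d$-cube $\UU_d$ of
finite Boolean semilattices and $\set{\jj,0,1}$-embeddings such that,
in any lifting of $\UU_d$ by lattices, none of the $d$ lattices indexed
by the atoms has almost $m$-permutable congruences.
\end{thb}

Even for $d=3$ this strengthens Theorem~1, since a contradiction now
follows from an assumption on a single lattice. At the cost of a larger
dimension, the semilattice cube can be made to come from a prescribed
variety, see Theorem~\ref{T:Var}. The case $m=2$ gives a positive
answer to \cite[Problem~5]{TuWe}.

\begin{thc}
Let $m\geq2$. Every non-distributive variety of lattices contains an
$(m+1)$-cube of finite lattices and embeddings whose image under
$\Conc$ has no lifting by lattices with almost $m$-permutable
congruences.
\end{thc}

One would like to go further, and to exclude $m$-permutability, for
each $m$, by a cube of dimension three, or at least of bounded
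dimension. This is impossible, however large the semilattices are
allowed to be, see Theorem~\ref{T:Pos}. Put
\[
 m_d=1+\prod_{r<d}\bigl(\lfloor r^2/4\rfloor+1\bigr),
\]
so that $m_0=m_1=m_2=2$, $m_3=3$, and $m_4=7$.

\begin{thd}
Every $d$-cube of finite distributive \jz-semilattices and
\jz-homomorphisms has a lifting by finite lattices with
$m_d$-permutable congruences.
\end{thd}

The mere existence of a lifting was asked for in
\cite[Problem~4]{CLP}. The point of Theorem~4 is the bound. Denote by
$\pi(d)$ the least $m\geq2$ such that every $d$-cube of finite
distributive \jz-semilattices has a lifting by lattices with
$m$-permutable congruences. Theorems 2 and~4 give
\[
 \binom{d-1}{2}+2\leq\pi(d)\leq m_d\quad\text{for }d\geq3;
 \qquad\text{in particular, }\pi(3)=3.
\]
They also show that the least dimension in which $m$-permutability can
be excluded is exactly four for $m=3$ and $m=4$, and exactly five for
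$m=7$. We do not determine $\pi(d)$ for any $d\geq4$, nor its order of
growth.

Sections \ref{S:Cube}--\ref{S:Var} contain the negative results. Their
basic step, a descent along an auxiliary chain, is the idea of the
Erosion Lemma of \cite{CLP}. The gain in dimension comes from
performing that step with parameters and from using the auxiliary
indices repeatedly. Sections \ref{S:Op}--\ref{S:Pos} prove Theorem~4,
and they depend only on Section~\ref{S:Basic}. The idea of lengthening
chains in order to make amalgamation possible appears, for posets, in
\cite{Poset}.

\section{Lattices with $m$-permutable congruences}\label{S:Basic}

For binary relations $\ga$ and $\gb$, we denote by $\ga\circ_m\gb$ the
product $\ga\gb\ga\cdots$ with $m$ factors. An algebra has
\emph{$m$-permutable congruences}, if $\ga\jj\gb=\ga\circ_m\gb$ for all
its congruences $\ga$ and $\gb$. It has \emph{almost $m$-permutable
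congruences}, if
$\ga\jj\gb=(\ga\circ_m\gb)\cup(\gb\circ_m\ga)$ for all $\ga$ and $\gb$.
For $m=2$ the prefix is dropped.

Let $\ga$, $\gb$ be congruences of a lattice $L$. An
\emph{$\seq{\ga,\gb}$-chain of length $m$} from $u$ to $v$ is a
sequence $u=x_0\leq\dots\leq x_m=v$ such that $\seq{x_j,x_{j+1}}$
belongs to $\ga$ for even~$j$ and to $\gb$ for odd~$j$. The following
facts are folklore.

\begin{lemma}\label{L:Chains}\hfill
\begin{enumerate}
\item If $u\leq v$ and $\seq{u,v}\in\ga\circ_m\gb$, then there is an
$\seq{\ga,\gb}$-chain of length~$m$ from $u$ to $v$.
\item Suppose that any $u\leq v$ congruent modulo $\ga\jj\gb$ are
joined both by an $\seq{\ga,\gb}$-chain and by a $\seq{\gb,\ga}$-chain
of length $m$. Then $\ga\jj\gb=\ga\circ_m\gb$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $u_0,\dots,u_m$ witness the assumption, put
$x_j=(u_0\jj\dots\jj u_j)\mm v$.

(2) Let $\seq{u,v}\in\ga\jj\gb$. One of the two chains from $u\mm v$ to
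$u$, read backwards, is a sequence $u=s_0\geq\dots\geq s_m=u\mm v$
whose steps lie alternately in $\ga$ and $\gb$, starting with $\ga$.
Let $t_0,\dots,t_m$ be an $\seq{\ga,\gb}$-chain from $u\mm v$ to $v$.
The elements $s_j\jj t_j$ witness that $\seq{u,v}\in\ga\circ_m\gb$.
\end{proof}

We shall describe liftings in the dual form used in
\cite[Section~5]{TuWe}. For a \jz-homomorphism $\gf\colon S\to T$ of
finite lattices and $\gb\in T$, let $\gf^*(\gb)$ be the largest
$\ga\in S$ with $\gf(\ga)\leq\gb$. The map $\gf^*$ preserves all meets,
it determines $\gf$, and $(\psi\gf)^*=\gf^*\psi^*$. For a lattice
homomorphism $f$, the map $(\Con f)^*$ is the inverse image map on
congruences, denoted by $\Res f$.

Let $\cS=\seq{S_X,\gf_{Y,X}}$ be a diagram of finite \jz-semilattices,
indexed by a set of subsets of $d$. A lattice with finitely many
compact congruences has no other congruences. So a \emph{lifting} of
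$\cS$ is a diagram $\seq{L_X,f_{Y,X}}$ of lattices, together with
isomorphisms $\gq_X\colon S_X\to\Con L_X$ such that
\begin{equation}\label{Eq:Lift}
 (\Res f_{Y,X})(\gq_X(\ga))=\gq_Y(\gf_{Y,X}^*(\ga)),
 \quad\text{for all }Y\ci X\text{ and }\ga\in S_X.
\end{equation}

\section{The semilattice cube $\UU_d$}\label{S:Cube}

We define, by induction on $|X|$, finite nonempty sets $A_X$, for
$X\ci d$, together with nonempty subsets $t\res Y$ of $A_Y$, for
$t\in A_X$ and $Y\ci X$. We always put $t\res X=\set{t}$, and, for
$R\ci A_X$,
\[
 R\res Y=\bigcup\setm{t\res Y}{t\in R}.
\]
\begin{enumerate}
\item $A_\es=\set{*}$.
\item $A_{\set{i}}=\set{\seq{i,0},\seq{i,1}}$, and both elements
restrict to $A_\es$.
\item If $|X|\geq2$, then $A_X$ consists of all families
$t=\seq{R_Y\mid Y\subsetneq X}$ of nonempty sets $R_Y\ci A_Y$ such that
$R_Y\res Z=R_Z$ whenever $Z\ci Y\subsetneq X$. We put $t\res Y=R_Y$.
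\end{enumerate}
Then $(R\res Y)\res Z=R\res Z$ whenever $Z\ci Y\ci X$ and $R\ci A_X$.
Compatible families of this kind are familiar from the study of
contextuality, see \cite{AbBr}.

The cube $\UU_d$ consists of the Boolean semilattices $\Pow(A_X)$ and
the maps
\[
 \gf_{Y,X}(P)=\setm{t\in A_X}{(t\res Y)\cap P\neq\es},
 \quad\text{for }P\ci A_Y.
\]
These are $\set{\jj,0,1}$-homomorphisms, they form a commutative
diagram, and
\begin{equation}\label{Eq:DualU}
 \gf_{Y,X}^*(A_X\setminus R)=A_Y\setminus(R\res Y),
 \quad\text{for all }R\ci A_X.
\end{equation}

\begin{lemma}\label{L:Glue}
Let $X_0,\dots,X_n\ci d$, and let $R_l\ci A_{X_l}$, for $l\leq n$, be
nonempty sets such that $R_k$ and $R_l$ have the same restriction to
$X_k\cap X_l$, for all $k$ and $l$. Then there is a nonempty $R\ci A_d$
such that $R\res X_l=R_l$ for all $l\leq n$.
\end{lemma}

\begin{proof}
Putting $R_Y=R_l\res Y$ for $Y\ci X_l$, we obtain a family of nonempty
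sets, indexed by a lower subset of $\Pow(d)$ and compatible with the
restrictions. Let $X$ be minimal outside that lower subset. Put
$R_X=A_X$ if $|X|=1$, and $R_X=\set{\seq{R_Y\mid Y\subsetneq X}}$
otherwise. The enlarged family is still compatible. We repeat this
until $X=d$ has been reached.
\end{proof}

Let $Y\ci X$ and $s\in A_Y$. Applying Lemma~\ref{L:Glue} to the single
set $\set{s}$, we find $t\in A_X$ with $t\res Y=\set{s}$. Hence
$A_X\res Y=A_Y$, and \emph{all the maps $\gf_{Y,X}$ are embeddings}.

We abbreviate $X\cup\set{i}$ by $Xi$, and $X\cup\set{i,k}$ by $Xik$.

\begin{lemma}\label{L:Const}
Let $i<d$ and $\gamma<2$. There are maps $A_X\to A_{Xi}$,
$s\mapsto s[i,\gamma]$, for $X\ci d\setminus\set{i}$, such that
$*[i,\gamma]=\seq{i,\gamma}$ and
\[
 s[i,\gamma]\res Y=s\res Y,\qquad
 s[i,\gamma]\res Yi=(s\res Y)[i,\gamma],
 \qquad\text{for all }Y\ci X.
\]
Here $R[i,\gamma]$ stands for $\setm{s[i,\gamma]}{s\in R}$.
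\end{lemma}

\begin{proof}
We argue by induction on $|X|$, the case $X=\es$ being clear. For
$X\neq\es$, the two formulas prescribe a nonempty subset of $A_Z$ for
every $Z\subsetneq Xi$. By the induction hypothesis, these sets are
compatible with the restrictions. So they form an element of $A_{Xi}$.
\end{proof}

\section{Non-existence of a lifting with almost $m$-permutable
congruences}\label{S:Neg}

In this section we fix a lifting $\seq{L_X,f_{Y,X},\gq_X}$ of $\UU_d$.
By \eqref{Eq:Lift} and \eqref{Eq:DualU}, the maps $f_{Y,X}$ are
one-to-one, so we may assume that they are inclusion maps. For
$R\ci A_X$ and $x$, $y\in L_X$, we write $x\leq_Ry$ if $x\jj y$ and $y$
are congruent modulo $\gq_X(A_X\setminus R)$. These quasi-orderings are
compatible with the lattice operations, and they obey the following
rules:
\begin{itemize}
\item $x\leq_Ry$ if and only if $x\leq_{\set{t}}y$ for all $t\in R$;
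\item if $x$, $y\in L_Y$ with $Y\ci X$, then $x\leq_Ry$ if and only if
$x\leq_{R\res Y}y$;
\item $x\leq_{A_X}y$ if and only if $x\leq y$.
\end{itemize}
Since $\Con L_\es$ has two elements, we can fix elements $\bot<\top$ of
$L_\es$. They need not be bounds of $L_\es$.

\begin{definition}
Let $W\ci d$ and $i\in d\setminus W$. An \emph{$i$-chain over $W$} is a
sequence $\bot=a_0\leq\dots\leq a_p\leq\top$ in $L_{Wi}$ such that for
each $j<p$ there is $\gamma<2$ with
$a_{j+1}\leq_{A_W[i,\gamma]}a_j$.
\end{definition}

By Lemma~\ref{L:Const}, an $i$-chain over $W$ is also an $i$-chain over
every larger set not containing $i$. The two coatoms of
$\Con L_{\set{i}}$ join to the largest congruence. So, by
Lemma~\ref{L:Chains}, for each $i<d$ there is an $i$-chain over $\es$
that ends at $\top$.

The next proposition says that each unused index allows us to climb one
step higher while keeping two chains disjoint. The parameter $w$ is
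needed for the induction.

\begin{proposition}\label{P:Erosion}
Let $W\ci d$, and let $i$, $k$ be distinct elements of $d\setminus W$.
Let $a_0,\dots,a_p$ be an $i$-chain and let $b_0,\dots,b_q$ be a
$k$-chain, both over $W$. If $p+q<d-|W|$, then
\[
 (a_p\jj w)\mm(b_q\jj w)=w,
 \quad\text{for all }w\in L_W\text{ with }w\geq\bot.
\]
\end{proposition}

\begin{proof}
We argue by induction on $p+q$, for all $W$ at once. The conclusion is
trivial if $p=0$ or $q=0$. Otherwise $d-|W|\geq3$, so there is
$z\in d\setminus Wik$. Choose $\gamma$, $\delta<2$ such that
\[
 a_p\leq_{A_W[i,\gamma]}a_{p-1}\quad\text{and}\quad
 b_q\leq_{A_W[k,\delta]}b_{q-1},
\]
and put
\begin{align*}
 R_0&=A_{Wik},\\
 R_1&=A_W[i,\gamma][z,0]\cup A_{Wi}[z,1]\ci A_{Wiz},\\
 R_2&=A_{Wk}[z,0]\cup A_W[k,\delta][z,1]\ci A_{Wkz}.
\end{align*}
Both $R_0$ and $R_1$ restrict to $A_{Wi}$, both $R_0$ and $R_2$
restrict to $A_{Wk}$, and
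\[
 R_1\res Wz=A_W[z,0]\cup A_W[z,1]=R_2\res Wz.
\]
By Lemma~\ref{L:Glue}, these three sets are restrictions of one set
$R\ci A_d$.

Let $c_0,\dots,c_n$ be a $z$-chain over $\es$ with $c_n=\top$. Put
$w_l=w\jj c_l$, an element of $L_{Wz}$, and
$e=(a_p\jj w)\mm(b_q\jj w)$. We prove that $e\leq_Rw_l$, by downward
induction on $l$. This is clear for $l=n$. Assume that
$e\leq_Rw_{l+1}$.

Suppose first that $c_{l+1}\leq_{\set{\seq{z,1}}}c_l$. Then
$w_{l+1}\leq_{\set{t}}w_l$ for every $t\in A_{Wi}[z,1]$, while
$a_p\leq_{\set{t}}a_{p-1}$ for every other $t\in R_1$. Hence
\[
 (a_p\jj w)\mm w_{l+1}\leq_{R_1}a_{p-1}\jj w_l.
\]
The same inequality holds with $R$ in place of $R_1$. Therefore
\[
 e\leq_R(a_{p-1}\jj w_l)\mm(b_q\jj w_l)=w_l,
\]
where the equality is the outer induction hypothesis, applied to $Wz$,
$p-1$, and~$q$.

In the remaining case, $c_{l+1}\leq_{\set{\seq{z,0}}}c_l$. Using $R_2$
in the same way, we obtain
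$(b_q\jj w)\mm w_{l+1}\leq_Rb_{q-1}\jj w_l$, and so
$e\leq_R(a_p\jj w_l)\mm(b_{q-1}\jj w_l)=w_l$.

Thus $e\leq_Rw_0=w$. Both $e$ and $w$ lie in $L_{Wik}$, and
$R\res Wik=A_{Wik}$. Hence $e\leq w$, and the converse inequality is
trivial.
\end{proof}

\begin{theorem}\label{T:Neg}
Let $d\geq3$ and $m=\binom{d-1}{2}+1$. In a lifting of $\UU_d$, none of
the lattices $L_{\set{k}}$, for $k<d$, has almost $m$-permutable
congruences.
\end{theorem}

\begin{proof}
Suppose that $L_{\set{k}}$ does. By symmetry, we may assume that
$k=d-1$. By Lemma~\ref{L:Chains}, there is a $k$-chain $y_0,\dots,y_m$
over $\es$ with $y_m=\top$. For $l\leq d-2$, put
\[
 W_l=\set{0,\dots,l-1}\quad\text{and}\quad h(l)=\sum_{j<l}(d-2-j).
\]
We construct elements $e_l\in L_{W_l}$ such that
\[
 \bot<e_l\leq\top\quad\text{and}\quad e_l\mm y_{h(l)}=\bot.
\]
Put $e_0=\top$. Suppose that $e_l$ has been constructed, with $l<d-2$.
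Let $x_0,\dots,x_n$ be an $l$-chain over $\es$ with $x_n=\top$, and let
$e_{l+1}$ be the first of the elements $e_l\mm x_j$ that differs from
$\bot$. Then $\bot,e_{l+1}$ is an $l$-chain over $W_l$. Moreover, the
elements $e_l\mm y_j$, for $h(l)\leq j\leq h(l+1)$, form a $k$-chain
over $W_l$. Proposition~\ref{P:Erosion} applies, with $p=1$, $q=d-2-l$,
and $w=\bot$. Since $e_{l+1}\leq e_l$, it gives
$e_{l+1}\mm y_{h(l+1)}=\bot$, as required.

Now put $e=e_{d-2}$ and $W=W_{d-2}$, and note that $h(d-2)=m-1$. For
some $\gamma<2$,
\[
 e=e\mm y_m\leq_{A_W[k,\gamma]}e\mm y_{m-1}=\bot.
\]
As $e$ and $\bot$ belong to $L_W$ and $A_W[k,\gamma]\res W=A_W$, we
obtain $e\leq\bot$, a contradiction.
\end{proof}

\section{Cubes in a non-distributive variety}\label{S:Var}

Let $\VV$ be a non-distributive variety of lattices. It contains a
lattice $M\in\set{M_3,N_5}$. As in \cite{PTWe}, we shall play $M$
against its distributive sublattices. Choose $a$, $b$, $s$ in
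$M\setminus\set{0,1}$ such that $b\nleq a$ and $s$ is a complement of
both $a$ and $b$.

Let $m\geq2$, $d=m+1$, and $N=2^m$. Let $D$ be the free bounded lattice
on generators $g_{i,n}$, for $i<d$ and $n<N$, in the variety generated
by $M$. For $X\ci d$, let $D_X$ be the sublattice generated by $0$,
$1$, and the $g_{i,n}$ with $i\in X$. With the inclusion maps, these
finite lattices form a $d$-cube $\mathcal D$ in $\VV$.

\begin{theorem}\label{T:Var}
The cube $\Conc\mathcal D$ has no lifting in which all the lattices
indexed by the atoms have almost $m$-permutable congruences.
\end{theorem}

\begin{proof}
Suppose that $\seq{L_X,f_{Y,X},\gq_X}$ is such a lifting. Again we may
assume that the $f_{Y,X}$ are inclusion maps, and we fix $\bot<\top$ in
$L_\es$. For a homomorphism $f$ defined on $D$ and $x$, $y\in L_d$,
write $x\leq_fy$ if $\seq{x\jj y,y}\in\gq_d(\ker f)$. From
\eqref{Eq:Lift} we obtain the following rule.
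\begin{itemize}
\item[$(*)$] Let $x$, $y\in L_X$, and suppose that $\ker f$ contains
$\ker f'\cap\ker f''$ on $D_X$. If $x\leq_{f'}y$ and $x\leq_{f''}y$,
then $x\leq_fy$.
\end{itemize}

A \emph{coloring} is a map $c\colon d\to\set{0,\dots,N}$. We identify
$c$ with the bounded lattice homomorphism $D\to\two$ that sends
$g_{i,n}$ to $1$ exactly when $n<c(i)$. The kernels of the colorings
restrict to $N+1$ distinct coatoms of $\Con D_{\set{i}}$, one for each
value of $c(i)$. By distributivity, the meet of those with $c(i)$ even
and the meet of those with $c(i)$ odd join to the largest congruence.
So our assumption yields chains
\[
 \bot=x_{i,0}\leq\dots\leq x_{i,m}=\top\quad\text{in }L_{\set{i}}
\]
and numbers $\varepsilon(i,j)<2$ such that $x_{i,j+1}\leq_cx_{i,j}$
whenever $c(i)$ has parity $\varepsilon(i,j)$.

Let $e$ be an integer with $0\leq e<N/2$. A sequence
$\gs=\seq{j_1,\dots,j_p}$ of natural numbers below $m$, of length
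$|\gs|=p\leq m$, is \emph{$e$-null}, if
\[
 \top\mm x_{i_1,j_1}\mm\dots\mm x_{i_p,j_p}\leq_c\bot
\]
for all distinct $i_1,\dots,i_p<d$ and all colorings $c$ with values in
$[e,N-e]$.

\setcounter{claim}{0}
\begin{claim}\label{Cl:Drop}
If $\seq{\gs,m-1}$ is $e$-null, then so is $\gs$.
\end{claim}

\begin{proof}[Proof of Claim]
Given $i_1,\dots,i_p$ and $c$, take a further index $i$. By $(*)$, the
required inequality does not depend on $c(i)$. So we may assume that
$c(i)\in[e,N-e]$ has parity $\varepsilon(i,m-1)$. Then
$\top\leq_cx_{i,m-1}$, and the conclusion follows.
\end{proof}

\begin{claim}\label{Cl:Split}
Let $|\gs|\leq m-2$ and $j\leq m-2$, and let $e+1<N/2$. If
$\seq{\gs,j}$ is $e$-null, then $\seq{\gs,j+1,j+1}$ is $(e+1)$-null.
\end{claim}

\begin{proof}[Proof of Claim]
Let $i_1,\dots,i_p$, $i$, $k$ be distinct indices, and let $c$ take its
values in $[e+1,N-e-1]$. Put $W=\set{i_1,\dots,i_p}$ and
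\[
 w=\top\mm x_{i_1,j_1}\mm\dots\mm x_{i_p,j_p},\qquad
 u=w\mm x_{i,j+1},\qquad v=w\mm x_{k,j+1}.
\]
We must prove that $u\mm v\leq_c\bot$. Let $c'$ agree with $c$ outside
$i$, with $c'(i)\in\set{c(i),c(i)+1}$ of parity $\varepsilon(i,j)$. Let
$c''$ agree with $c$ outside $k$, with $c''(k)\in\set{c(k)-1,c(k)}$ of
parity $\varepsilon(k,j)$. By assumption, $u\leq_{c'}\bot$ and
$v\leq_{c''}\bot$.

Pick $z\in d\setminus Wik$. Define a bounded lattice homomorphism
$f\colon D\to M$ that agrees with $c$ on the generators, with the
following exceptions:
\begin{align*}
 f(g_{i,n})&=a\quad\text{if }c(i)\leq n<c'(i),&f(g_{z,0})&=s,\\
 f(g_{k,n})&=b\quad\text{if }c''(k)\leq n<c(k),&
 f(g_{z,n})&=0\quad\text{if }n>0.
\end{align*}
The map $f$ sends $D_{Wiz}$ into $\set{0,a,s,1}\cong\two^2$. Its
composites with the two projections are given, on $D_{Wiz}$, by two
colorings. The first agrees with $c'$ on $Wi$, and the second takes the
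value $1$ at $z$. By $(*)$,
\[
 u\mm x_{z,l+1}\leq_fx_{z,l},\quad\text{whenever }\varepsilon(z,l)=1.
\]
Likewise, $f$ sends $D_{Wkz}$ into $\set{0,b,s,1}$. One of the two
resulting colorings agrees with $c''$ on $Wk$, and the other takes the
value $0$ at $z$. Thus
\[
 v\mm x_{z,l+1}\leq_fx_{z,l},\quad\text{whenever }\varepsilon(z,l)=0.
\]
Descending along the chain of the $x_{z,l}$, we obtain
$u\mm v\leq_f\bot$. Finally, $f$ sends $D_{Wik}$ into the distributive
lattice $\set{0,a,b,1}$, which has a homomorphism onto $\two$ with
$a\mapsto0$ and $b\mapsto1$. The composite agrees with $c$ on
$D_{Wik}$, so $u\mm v\leq_c\bot$ by~$(*)$.
\end{proof}

\begin{claim}\label{Cl:Pebble}
Let $|\gs|\leq j<m$, and suppose that $e'=e+2^{m-1-j}-1$ is less than
$N/2$. If $\seq{\gs,j}$ is $e$-null, then $\gs$ is $e'$-null.
\end{claim}

\begin{proof}[Proof of Claim]
We use downward induction on $j$. The case $j=m-1$ is
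Claim~\ref{Cl:Drop}. If $j<m-1$, then $\seq{\gs,j+1,j+1}$ is
$(e+1)$-null by Claim~\ref{Cl:Split}. The induction hypothesis removes
the last two entries one after the other, each time adding
$2^{m-2-j}-1$ to the parameter.
\end{proof}

The sequence $\seq{0}$ is $0$-null. By Claim~\ref{Cl:Pebble}, the empty
sequence is $(N/2-1)$-null, so $\top\leq_c\bot$ for some coloring $c$.
But $c$ is one-to-one on $D_\es$, hence $\gq_d(\ker c)$ is trivial on
$L_\es$, a contradiction.
\end{proof}

\section{Elimination of isotone operations}\label{S:Op}

We now turn to Theorem~4. An \emph{operator lattice} $\seq{K,F}$ is a
finite lattice $K$ with isotone unary operations indexed by a finite
set $F$. A \emph{morphism} $\seq{K,F}\to\seq{K',F'}$, where $F\ci F'$,
is a $0$-preserving lattice homomorphism that commutes with every
$h\in F$. The following proposition allows us to use such operations
freely. Its proof is a variant of the construction of the lattice
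$M_3[K]$ of balanced triples, which goes back to E.\,T. Schmidt; see
\cite{GrWe}.

\begin{proposition}\label{P:Elim}
There are a functor $H$, from operator lattices to finite lattices with
$0$-preserving homomorphisms, and isomorphisms
\[
 \Con\seq{K,F}\to\Con H\seq{K,F},\quad\ga\mapsto\ga^H,
\]
such that $(\Res H(g))(\ga^H)=((\Res g)(\ga))^H$ for every morphism
$g$ and every congruence $\ga$ of its codomain. If $\seq{K,F}$ has
$m$-permutable congruences, then so does $H\seq{K,F}$.
\end{proposition}

\begin{proof}
A triple is \emph{balanced}, if each of its entries lies above the meet
of the other two. Put $I=\set{0}\cup(F\times\set{1,2,3,4})$, and write
$hj$ for $\seq{h,j}$. Call $u\in K^I$ \emph{closed}, if for all
$h\in F$ the triples $\seq{u_0,u_{h1},u_{h2}}$ and
$\seq{u_0,u_{h3},u_{h4}}$ are balanced and
\[
 h(u_0)\mm u_{h1}\leq u_{h3}.
\]
Each of these conditions bounds an entry of $u$ from below by an
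isotone term in the entries. Let $T(u)$ be obtained by joining to each
entry all its prescribed lower bounds. Iteration of $T$ leads, in
finitely many steps, to the least closed tuple above $u$, its
\emph{closure}. Hence the closed tuples form a lattice $H\seq{K,F}$, in
which meets are entrywise and joins are closures of entrywise joins.

For a morphism $g$, apply $g$ entrywise and fill the new entries with
zeros. This lattice homomorphism commutes with $T$. So it restricts to
a $0$-preserving homomorphism $H(g)$ between the lattices of closed
tuples, and $H$ is a functor.

For $\ga\in\Con\seq{K,F}$, entrywise congruence modulo $\ga$ is
preserved by $T$, thus by the closure. So it defines a congruence
$\ga^H$ of $H\seq{K,F}$. The formula for $\Res H(g)$ is immediate.

For $a\in K$ and $c\in I$, let $[a]_c$ be the closure of the tuple with
$a$ at $c$ and $0$ elsewhere. That tuple is already closed, except
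possibly when $c=h1$, in which case closing it puts $a\mm h(0)$ at
$h3$. In particular, $a\mapsto[a]_0$ is a lattice embedding, and
$\ga\mapsto\ga^H$ is an order-embedding. Listing the entries at $0$,
$h1$, \dots, $h4$, all the others being zero, we have
\begin{align*}
 [a]_0\jj[1]_{h1}&=\seq{a;\,1,\,a,\,h(a),\,a\mm h(a)},&
 [a]_0\jj[1]_{h3}&=\seq{a;\,0,\,0,\,1,\,a},\\
 [a]_0\jj[1]_{h2}&=\seq{a;\,a,\,1,\,a\mm h(a),\,a\mm h(a)},&
 [a]_0\jj[1]_{h4}&=\seq{a;\,0,\,0,\,a,\,1}.
\end{align*}
Let $c\mapsto\bar c$ exchange $h1$ with $h2$ and $h3$ with $h4$. For
$c\neq0$ and closed $u$,
\begin{align}
 ([a]_0\jj[1]_{\bar c})\mm[1]_c&=[a]_c,\label{Eq:Out}\\
 ((u\mm[1]_c)\jj[1]_{\bar c})\mm[1]_0&=[u_c]_0,
 \qquad u\mm[1]_0=[u_0]_0.\label{Eq:In}
\end{align}
Indeed, \eqref{Eq:Out} is read off the list. For \eqref{Eq:In}, the
entry at $0$ of $(u\mm[1]_c)\jj[1]_{\bar c}$ is at least $u_c$, by
balance. It is at most $u_c$, because both joinands lie below the
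closed tuple with $u_c$ at $0$ and at $c$, with $1$ at $\bar c$, with
$1$ at $h3$ and $u_c$ at $h4$ in case $c\in\set{h1,h2}$, and with zeros
elsewhere.

Let $\Phi\in\Con H\seq{K,F}$, and let $\ga$ be its inverse image under
$a\mapsto[a]_0$. By \eqref{Eq:In}, tuples congruent modulo $\Phi$ are
entrywise congruent modulo $\ga$. The converse follows from
\eqref{Eq:Out}, since $u=\bigvee_{c\in I}[u_c]_c$. The entry at $h3$ of
$[a]_0\jj[1]_{h1}$ is $h(a)$, so $\ga$ is compatible with each
$h\in F$. Therefore $\ga\in\Con\seq{K,F}$ and $\Phi=\ga^H$.

Finally, suppose that $\ga\jj\gb=\ga\circ_m\gb$, and let
$\seq{u,v}\in(\ga\jj\gb)^H$. Working entrywise, we join $u$ to $v$ by
an alternating sequence of length $m$ in $K^I$. The closures of its
terms witness that $\seq{u,v}\in\ga^H\circ_m\gb^H$.
\end{proof}

With isotone operations at hand, it is easy to prescribe a congruence
lattice.

\begin{lemma}\label{L:Product}
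Let $S$ be a finite distributive lattice, and let $M$ be the set of its
meet-irreducible elements. For $\ga\in M$, let $\seq{P_\ga,F}$ be an
operator lattice with at least two elements. For $\gb\in S$, let
$\gq(\gb)$ be the kernel of the projection of $K=\prod_{\ga\in M}P_\ga$
onto the coordinates $\ga\geq\gb$. Then further isotone operations can
be added to $\seq{K,F}$ in such a way that $\gq$ becomes an isomorphism
from $S$ onto the congruence lattice. The resulting operator lattice
has permutable congruences.
\end{lemma}

\begin{proof}
Let $1_\ga\in K$ have entry $1$ at $\ga$ and $0$ elsewhere. For
$\ga'\leq\ga$ in $M$ and $a\in P_\ga$, add the operation that sends $x$
to $0$ if $x_\ga\leq a$, and to $1_{\ga'}$ otherwise. It is isotone,
and it preserves every $\gq(\gb)$.

Suppose that a congruence $\Phi$ of the enlarged algebra identifies two
tuples that differ at $\ga$. For each $\ga'\leq\ga$, a suitable new
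operation shows that $\Phi$ identifies $0$ and $1_{\ga'}$. So $\Phi$
identifies any two tuples that differ only at $\ga'$. It follows that
each congruence is the kernel of the projection onto an upper subset of
$M$. As $S$ is distributive, $\gb\mapsto\setm{\ga\in M}{\ga\geq\gb}$ is
a dual isomorphism from $S$ onto the lattice of those subsets. Hence
$\gq$ is an isomorphism. Kernels of such projections permute.
\end{proof}

\section{Stretching a partial lifting}\label{S:Stretch}

Let $\cS=\seq{S_X,\gf_{Y,X}}$ be a $d$-cube of finite distributive
\jz-semilattices. An \emph{$r$-lifting} of $\cS$ is a lifting of its
restriction to $\setm{X\ci d}{|X|\leq r}$ by finite lattices and
$0$-preserving homomorphisms. In this section and the next, we fix
$r<d$ and an $r$-lifting $\seq{L_X,f_{Y,X},\gq_X}$. We omit the maps
$f_{Y,X}$ from the formulas: an element of $L_Y$ that occurs in a
computation in $L_X$ stands for its image.

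An $r$-lifting need not extend to an $(r+1)$-lifting, so we first
modify it. For $|X|\leq r$, let $\Omega_X$ be the set of all one-to-one
maps $\go\colon X\to r$, ordered pointwise. We call $\go(i)$ the
\emph{position} of the index $i$. For $\go'\leq\go$ in $\Omega_X$, put
\[
 E(\go',\go)=\setm{i\in X}{\go'(i)=\go(i)}.
\]

\begin{definition}\label{D:K}
Let $K_X$ be the set of all maps $x\colon\Omega_X\to L_X$ such that for
all $\go'\leq\go$ in $\Omega_X$ there is $w\in L_{E(\go',\go)}$ with
$x(\go)\leq w\leq x(\go')$. We call such a $w$ an \emph{interpolant}.
\end{definition}

The set $K_X$ is a sublattice of $L_X^{\Omega_X}$ containing $0$. We
denote its largest element by $e_X$. For $Y\ci X$, the formula
\[
 (g_{Y,X}x)(\go)=x(\go\res Y)
\]
defines a $0$-preserving homomorphism $g_{Y,X}\colon K_Y\to K_X$, and
these maps form a commutative diagram. For $\ga\in\Con L_X$, let
$\ga^K$ denote pointwise congruence modulo $\ga$ on $K_X$. Every
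element of $\Omega_Y$ extends to an element of $\Omega_X$, so
\begin{equation}\label{Eq:ResK}
 (\Res g_{Y,X})(\ga^K)=((\Res f_{Y,X})(\ga))^K.
\end{equation}

\begin{lemma}\label{L:Mix}
Let $x$, $y\in K_X$, and let $z\colon\Omega_X\to L_X$ satisfy
$x\leq z\leq y$. Suppose that for all $\go'<\go$, either
$z(\go)=x(\go)$ or $z(\go')=y(\go')$. Then $z\in K_X$.
\end{lemma}

\begin{proof}
Use an interpolant for $x$ in the first case, and one for $y$ in the
second.
\end{proof}

The lattice $K_X$ may have congruences other than the $\ga^K$. We
remove them by adding operations. Let $F_X$ be the set of all triples
$h=\seq{Z,\gs,\tau}$ with $Z\ci X$ and $\gs$, $\tau\in\Omega_Z$. Given
$h$, let $\lambda$ be the permutation of $r$ that satisfies
$\lambda\tau=\gs$ and is increasing outside the range of $\tau$. For
$x\in K_X$ and $\go\in\Omega_X$, put
\begin{equation}\label{Eq:Defh}
 (hx)(\go)=\begin{cases}
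 e_Z(\go\res Z),&\text{if }\go\res Z<\tau,\\
 e_Z(\tau)\mm x(\lambda\go),&\text{if }\go\res Z=\tau,\\
 0,&\text{otherwise.}
 \end{cases}
\end{equation}

\begin{lemma}\label{L:Ops}
Each $h\in F_X$ is an isotone operation on $K_X$ that preserves all the
congruences $\ga^K$. The maps $g_{Y,X}$ are morphisms
$\seq{K_Y,F_Y}\to\seq{K_X,F_X}$.
\end{lemma}

\begin{proof}
Everything is immediate from \eqref{Eq:Defh}, except that $hx\in K_X$.
Let $\go'\leq\go$. If $\go\res Z\nleq\tau$, then $0$ is an interpolant.
If $\go'\res Z<\tau$, then $(hx)(\go)\leq e_Z(\go\res Z)$ and
$(hx)(\go')=e_Z(\go'\res Z)$, so an interpolant for $e_Z$ will do. In
the remaining case, $\go'\res Z=\go\res Z=\tau$. Then
$\lambda\go'\leq\lambda\go$ and
$Z\ci E(\go',\go)=E(\lambda\go',\lambda\go)$. If $w$ is an interpolant
for $x$ at $\lambda\go'\leq\lambda\go$, then $e_Z(\tau)\mm w$ is as
required.
\end{proof}

\begin{lemma}\label{L:ConK}
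The map $\ga\mapsto\ga^K$ is an isomorphism from $\Con L_X$ onto
$\Con\seq{K_X,F_X}$.
\end{lemma}

\begin{proof}
List $\Omega_X$ as $\tau_0,\dots,\tau_{n-1}$ in such a way that
$\tau_i<\tau_j$ implies $i<j$. For $a\in L_X$, let $\iota_j(a)$ agree
with $e_X$ strictly below $\tau_j$, take the value $e_X(\tau_j)\mm a$
at $\tau_j$, and vanish elsewhere. It belongs to $K_X$, by
Lemma~\ref{L:Mix}. The operation $\seq{X,\gs,\tau_j}$ is the map
$x\mapsto\iota_j(x(\gs))$.

Since $\tau_0$ is minimal, the map with value $1$ at $\tau_0$ and $0$
elsewhere belongs to $K_X$. Hence $e_X(\tau_0)=1$, and $\iota_0$ is a
lattice embedding with $\iota_0(a)(\tau_0)=a$. In particular,
$\ga\mapsto\ga^K$ is an order-embedding.

Let $\Phi\in\Con\seq{K_X,F_X}$, and put $\ga=(\Res\iota_0)(\Phi)$. The
operations $\seq{X,\gs,\tau_0}$ show that $\Phi\ci\ga^K$. For the
converse, let $x\leq y$ be congruent modulo $\ga^K$. The operation
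$\seq{X,\tau_0,\tau_j}$ sends $\iota_0(a)$ to $\iota_j(a)$, so
\[
 \seq{\iota_j(x(\tau_j)),\iota_j(y(\tau_j))}\in\Phi,
 \quad\text{for all }j<n.
\]
Let $z_j$ agree with $y$ at $\tau_0,\dots,\tau_{j-1}$ and with $x$
elsewhere. By Lemma~\ref{L:Mix}, $z_j\in K_X$. The polynomial
$t\mapsto z_j\jj(t\mm y)$ sends the displayed pair to
$\seq{z_j,z_{j+1}}$. Since $z_0=x$ and $z_n=y$, we obtain
$\seq{x,y}\in\Phi$.
\end{proof}

\begin{lemma}\label{L:PermK}
Put $c=\lfloor r^2/4\rfloor+1$. If $L_X$ has $m$-permutable
congruences, then $\seq{K_X,F_X}$ has $(c(m-1)+1)$-permutable
congruences.
\end{lemma}

\begin{proof}
Define the \emph{weight} of $\go\in\Omega_X$ as $\sum_{i\in X}\go(i)$.
This function is strictly isotone, and its values lie in an interval of
$|X|(r-|X|)+1\leq c$ integers.

Let $\ga$, $\gb\in\Con L_X$, and let $x\leq y$ be congruent modulo
$(\ga\jj\gb)^K$. Let $z_n$ agree with $y$ at the maps of weight less
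than $n$, and with $x$ elsewhere. For each $\go$ of weight $n$, choose
an $\seq{\ga,\gb}$-chain of length $m$ from $x(\go)$ to $y(\go)$.
Running through these chains simultaneously, we obtain an
$\seq{\ga^K,\gb^K}$-chain of length $m$ from $z_n$ to $z_{n+1}$. Its
terms lie in $K_X$, by Lemma~\ref{L:Mix}. The same can be done with
$\ga$ and $\gb$ exchanged.

So we can go from $x$ to $y$ by $c$ successive chains of length $m$.
The first may start with either congruence, and we let each later one
start with the congruence with which its predecessor ends. Merging the
two steps at each junction leaves $cm-(c-1)$ steps. The conclusion
follows from Lemmas \ref{L:Chains} and~\ref{L:ConK}.
\end{proof}

\section{Amalgamation of the stretched lattices}\label{S:Amalg}

We keep the notation of Section~\ref{S:Stretch}. Fix $X\ci d$ with
$|X|=r+1$, and $\ga\in S_X$. For $Y\subsetneq X$, put
$\ga_Y=\gq_Y(\gf_{Y,X}^*(\ga))$. Let $F$ be the union of the sets
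$F_Y$, for $Y\subsetneq X$.

\begin{proposition}\label{P:Amalg}
There are an operator lattice $\seq{P,F}$ with at least two elements
and morphisms $k_Y\colon\seq{K_Y,F_Y}\to\seq{P,F}$, for
$Y\subsetneq X$, such that $\ker k_Y=\ga_Y^K$ and $k_Yg_{Z,Y}=k_Z$
whenever $Z\ci Y\subsetneq X$.
\end{proposition}

\begin{proof}
Let $N_Y$ be the lattice $L_Y/\ga_Y$ with a new largest element added.
By \eqref{Eq:Lift}, the maps $f_{Z,Y}$ induce embeddings $N_Z\to N_Y$
that preserve both bounds. Throughout this proof, elements of $L_Y$
stand for their classes in $N_Y$.

A \emph{facet} is an $r$-element subset of $X$. For facets $Y$, $Y'$
and $a\in N_Y$, take the least element of $N_{Y\cap Y'}$ whose image in
$N_Y$ lies above $a$, and let $u_{Y,Y'}(a)$ be its image in $N_{Y'}$.
The map $u_{Y,Y'}$ is a \jz-homomorphism, it fixes the elements coming
from $N_{Y\cap Y'}$, and
\begin{equation}\label{Eq:Back}
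 u_{Y',Y}u_{Y,Y'}(a)\geq a,\quad\text{for all }a\in N_Y.
\end{equation}

A \emph{chamber} is a bijection from a facet onto $r$. For a chamber
$\go$ and $j<r$, let $s_j\go$ be the chamber obtained by removing the
index at position $j$ and giving that position to the element of $X$
missing from the domain of $\go$. Note that $s_js_j\go=\go$. A
\emph{gallery} from $\go_0$ to $\go_n$ is a sequence of chambers
$\Gamma=\seq{\go_0,\dots,\go_n}$, with $n\geq0$, such that
\[
 \go_l=s_{j_l}\go_{l-1}\quad\text{for }1\leq l\leq n,
 \qquad\text{where }j_1>j_2>\dots>j_n.
\]
We denote by $u_\Gamma$ the composite of the maps $u_{Y,Y'}$ along the
successive domains of these chambers. For $n=0$ it is the identity.

Let $i_l$ be the index missing from $\go_l$. For $l\geq1$, the position
$j_l$ is untouched before the $l$-th move, so $\go_0(i_l)=j_l$. Thus
$i_0,\dots,i_n$ are distinct. For $0<l<n$, we have
$\go_n(i_l)=j_{l+1}<\go_0(i_l)$. An index other than $i_0,\dots,i_n$
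never moves. This gives the following two facts.
\begin{itemize}
\item[(G1)] If $\go_0$ and $\go_n$ have the same domain, then $n=0$.
\item[(G2)] If $i$ lies in the domains of both $\go_0$ and $\go_n$,
then $\go_n(i)\leq\go_0(i)$. In case of equality, $i$ lies in the
domain of every $\go_l$, at a constant position distinct from
$j_1,\dots,j_n$.
\end{itemize}

For a facet $Y$, put $Q_Y=N_Y^{\Omega_Y}$. Define \jz-homomorphisms
$U_{Y,Y'}\colon Q_Y\to Q_{Y'}$ by
\[
 (U_{Y,Y'}a)(\go')=\bigvee\setm{u_\Gamma(a(\go))}
 {\go\in\Omega_Y,\ \Gamma\text{ a gallery from }\go\text{ to }\go'}.
\]
By (G1), $U_{Y,Y}$ is the identity.

\setcounter{claim}{0}
\begin{claim}\label{Cl:Trans}
$U_{Y,Y''}\leq U_{Y',Y''}U_{Y,Y'}$, for all facets $Y$, $Y'$, $Y''$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\Gamma$ be a gallery as above, with $\go_0\in\Omega_Y$ and
$\go_n\in\Omega_{Y''}$. It suffices to find $\eta\in\Omega_{Y'}$ and
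galleries $\Gamma'$ from $\go_0$ to $\eta$ and $\Gamma''$ from $\eta$
to $\go_n$ such that $u_\Gamma\leq u_{\Gamma''}u_{\Gamma'}$.

Write $Y'=X\setminus\set{z}$. If $z=i_l$ for some $l$, we cut $\Gamma$
at $\eta=\go_l$. Otherwise, $z$ has a constant position $j$ along
$\Gamma$, distinct from $j_1,\dots,j_n$. Let $l$ be the number of those
positions that exceed $j$, and put $\eta=s_j\go_l$. Then
$\eta\in\Omega_{Y'}$, and both
\[
 \Gamma'=\seq{\go_0,\dots,\go_l,\eta}\quad\text{and}\quad
 \Gamma''=\seq{\eta,\go_l,\dots,\go_n}
\]
are galleries. The required inequality follows from \eqref{Eq:Back}.
\end{proof}

For $a\in Q_Y$ and $b\in Q_{Y'}$, let $a\preceq b$ mean that
$U_{Y,Y'}a\leq b$. By Claim~\ref{Cl:Trans}, this is a quasi-ordering of
the disjoint union of the $Q_Y$. It induces the given ordering on each
$Q_Y$. Binary meets in $Q_Y$ remain meets for $\preceq$, by definition.
Binary joins and the zero are also preserved, because the $U_{Y,Y'}$
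are \jz-homomorphisms.

Let $P$ be the Dedekind--MacNeille completion of the associated poset.
It is a finite lattice, and the natural maps $Q_Y\to P$ are
$0$-preserving lattice embeddings. In particular, $|P|\geq2$. For a
facet $Y$, let $k_Y$ be the composite $K_Y\to Q_Y\to P$. Its kernel is
$\ga_Y^K$. For $x\in K_Y$ and $x'\in K_{Y'}$, the inequality
$k_Y(x)\leq k_{Y'}(x')$ means that
\begin{equation}\label{Eq:Order}
 u_\Gamma(x(\go))\leq x'(\go'),\quad
 \text{for every gallery }\Gamma\text{ from }\go\in\Omega_Y
 \text{ to }\go'\in\Omega_{Y'}.
\end{equation}

\begin{claim}\label{Cl:Comm}
If the facets $Y$ and $Y'$ contain $Z$, then
$k_Yg_{Z,Y}=k_{Y'}g_{Z,Y'}$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $x\in K_Z$, and let $\Gamma$ be a gallery from $\go\in\Omega_Y$ to
$\go'\in\Omega_{Y'}$. By (G2), $\go'\res Z\leq\go\res Z$, and
$E(\go'\res Z,\go\res Z)$ is contained in the domain of every chamber
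of $\Gamma$. Hence $u_\Gamma$ fixes any corresponding interpolant $w$
for $x$, and
\begin{equation}\label{Eq:Pass}
 u_\Gamma(x(\go\res Z))\leq u_\Gamma(w)=w\leq x(\go'\res Z).
\end{equation}
By \eqref{Eq:Order}, this gives one inequality. The other follows by
symmetry.
\end{proof}

So we may define $k_Z=k_Yg_{Z,Y}$ for every $Z\subsetneq X$, using any
facet $Y\supseteq Z$. By \eqref{Eq:ResK}, the kernel of $k_Z$ is
$\ga_Z^K$. It remains to extend the operations to $P$.

\begin{claim}\label{Cl:Iso}
Let $h=\seq{Z,\gs,\tau}\in F$, let $Y$ and $Y'$ be facets containing
$Z$, and let $x\in K_Y$ and $x'\in K_{Y'}$. If $k_Y(x)\leq k_{Y'}(x')$,
then $k_Y(hx)\leq k_{Y'}(hx')$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\Gamma$ be a gallery from $\go\in\Omega_Y$ to
$\go'\in\Omega_{Y'}$. We verify that
$u_\Gamma((hx)(\go))\leq(hx')(\go')$. If $\go\res Z\nleq\tau$, the left
hand side is zero. If $\go'\res Z<\tau$, then \eqref{Eq:Pass}, applied
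to $e_Z$, yields
\[
 u_\Gamma((hx)(\go))\leq u_\Gamma(e_Z(\go\res Z))
 \leq e_Z(\go'\res Z)=(hx')(\go').
\]
Since $\go'\res Z\leq\go\res Z$, the only case left is
$\go\res Z=\go'\res Z=\tau$. Then, by (G2), $u_\Gamma$ fixes
$e_Z(\tau)$, and the moves of $\Gamma$ take place outside the range of
$\tau$, where the permutation $\lambda$ of \eqref{Eq:Defh} is
increasing. Composing each chamber of $\Gamma$ with $\lambda$ therefore
gives a gallery from $\lambda\go$ to $\lambda\go'$. It has the same
sequence of domains as $\Gamma$, hence the same associated map. By
\eqref{Eq:Order}, $u_\Gamma(x(\lambda\go))\leq x'(\lambda\go')$, and so
\[
 u_\Gamma(e_Z(\tau)\mm x(\lambda\go))\leq e_Z(\tau)\mm x'(\lambda\go').
 \qedhere
\]
\end{proof}

For $h=\seq{Z,\gs,\tau}\in F$ and $p\in P$, we put
\[
 h(p)=\bigvee\setm{k_Y(hx)}
 {Y\supseteq Z\text{ a facet},\ x\in K_Y,\ k_Y(x)\leq p}.
\]
This operation is isotone. By Claim~\ref{Cl:Iso},
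$h(k_Y(x))=k_Y(hx)$ for every facet $Y\supseteq Z$ and every
$x\in K_Y$. So $k_Y$ is a morphism whenever $Y$ is a facet, and thus,
by Lemma~\ref{L:Ops}, for all $Y\subsetneq X$.
\end{proof}

\section{A lifting of an arbitrary cube}\label{S:Pos}

\begin{theorem}\label{T:Pos}
Every $d$-cube $\cS$ of finite distributive \jz-semilattices and
\jz-homomorphisms has a lifting by finite lattices with
$m_d$-permutable congruences and $0$-preserving homomorphisms.
\end{theorem}

\begin{proof}
We prove, by induction on $r\leq d$, that $\cS$ has an $r$-lifting by
lattices with $m_r$-permutable congruences. For $r=0$, apply
Lemma~\ref{L:Product} to $S_\es$, with $P_\ga=\two$ and $F=\es$, and
then apply Proposition~\ref{P:Elim}.

Suppose that such an $r$-lifting is given, with $r<d$. For $|Y|\leq r$,
form the operator lattices $\seq{K_Y,F_Y}$ and the morphisms $g_{Z,Y}$
of Section~\ref{S:Stretch}. Put $\gq'_Y(\gb)=\gq_Y(\gb)^K$, for
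$\gb\in S_Y$. By Lemma~\ref{L:ConK} and \eqref{Eq:ResK}, the maps
$\gq'_Y$ are isomorphisms onto the congruence lattices, and they
satisfy the analogue of \eqref{Eq:Lift}. By Lemma~\ref{L:PermK}, these
operator lattices have $m_{r+1}$-permutable congruences.

Now let $|X|=r+1$, and let $M$ be the set of meet-irreducible elements
of $S_X$. For each $\ga\in M$, Proposition~\ref{P:Amalg} provides an
operator lattice $P_\ga$ and morphisms $k_Y^\ga\colon K_Y\to P_\ga$,
for $Y\subsetneq X$. Lemma~\ref{L:Product} turns the product of the
$P_\ga$ into an operator lattice $\seq{K_X,F_X}$ with permutable
congruences, and gives an isomorphism
$\gq'_X\colon S_X\to\Con\seq{K_X,F_X}$. Let $g_{Y,X}$ be the morphism
with components $k_Y^\ga$. These morphisms commute with the previous
ones. For $\gb\in S_X$,
\[
 (\Res g_{Y,X})(\gq'_X(\gb))
 =\bigcap_{\ga\in M,\ \ga\geq\gb}\gq'_Y(\gf_{Y,X}^*(\ga))
 =\gq'_Y(\gf_{Y,X}^*(\gb)),
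\]
because $\gb$ is the meet of those $\ga$, and both $\gq'_Y$ and
$\gf_{Y,X}^*$ preserve meets.

Distinct sets of size $r+1$ are incomparable, so this can be done for
each of them independently. We obtain a diagram of operator lattices
with $m_{r+1}$-permutable congruences, indexed by the sets of size at
most $r+1$. By Proposition~\ref{P:Elim}, its image under $H$ is an
$(r+1)$-lifting of $\cS$ by lattices with $m_{r+1}$-permutable
congruences.
\end{proof}

\section{Open problems}

Our lower bound for $\pi(d)$ is quadratic, while our upper bound is
$2^{O(d\log d)}$. The gap arises because each new dimension adds to the
length of the chains in Section~\ref{S:Neg}, but multiplies it in
Section~\ref{S:Stretch}.

\begin{problem}
Is $\pi(d)$ bounded by a polynomial in $d$? Which of the numbers $5$,
$6$, $7$ is $\pi(4)$?
\end{problem}

The proof of Theorem~\ref{T:Neg} relies on the freedom of gluing given
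by Lemma~\ref{L:Glue}, for which we have only a weak substitute inside
a fixed variety.

\begin{problem}
For the varieties generated by $M_3$ and by $N_5$, can the dimension
$m+1$ in Theorem~3 be replaced by a function that is $o(m)$?
\end{problem}

\end{document}
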